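# Approximation schemes for general-valued CSPs on all fractionally treewidth-fragile classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mezei, Wrochna and Živný proved that minimisation general-valued CSPs over diagonalisable structures have a PTAS on efficiently Baker graph classes. They left open the larger family of fractionally treewidth-fragile classes, and we settle that case. A constant level of the Sherali–Adams hierarchy approximates the optimum on every such class, and an EPTAS finds a solution whenever fragility can be certified efficiently.

We prove two converses. Fragility is exactly the condition under which Sherali–Adams gives such a scheme uniformly. For languages containing the binary $\{1,2\}$-valued functions, diagonalisability is necessary unless P = NP. Finally, we construct a subgraph-closed class with separators of size $\sqrt n\,\mathrm{polylog}\,n$ that is not fractionally treewidth-fragile. This disproves a conjecture of Dvořák.

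## 1. Introduction

### 1.1 Definitions

A *language* $\Gamma$ (the right-hand structure of [MWZ]) is a finite set of functions $f:C^{r}\to\mathbb Q_{\ge0}\cup\{\infty\}$, of various arities $r\ge1$, on a finite domain $C$. An *instance* $I$ consists of a set $V$ of variables and a set of constraints. A constraint $e$ has a function $f_e\in\Gamma$, a tuple $\mathbf x_e$ of variables and a rational weight $w_e>0$. Let $S_e$ be the set of variables in $\mathbf x_e$.

The cost of $h:V\to C$ is $\sum_e w_ef_e(h(\mathbf x_e))$, and $\mathrm{OPT}(I)$ is the minimum cost. The *Gaifman graph* has vertex set $V$ and is the union of the cliques $S_e$. We write $\|I\|$ for the number of variables plus the number of constraints.

Let $M(\Gamma)$ be the largest ratio between two finite positive values of a function in $\Gamma$, or $1$ if there are no such values. Let $\mathrm{Rel}(\Gamma)$ be the relational structure on $C$ with the relations
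$$\mathrm{Feas}(f)=\{\mathbf a:f(\mathbf a)<\infty\},\qquad \mathrm{Zero}(f)=\{\mathbf a:f(\mathbf a)=0\}\qquad(f\in\Gamma).$$

Two maps $\varphi,\psi:C^2\to C$ are *adjacent* if
$$(\chi_1(a_1,b_1),\dots,\chi_r(a_r,b_r))\in R\tag{1}$$
for every relation $R$ of $\mathrm{Rel}(\Gamma)$, all $\mathbf a,\mathbf b\in R$ and all $\chi_1,\dots,\chi_r\in\{\varphi,\psi\}$. A map is *idempotent* if it sends each $(c,c)$ to $c$. The language is *diagonalisable* if the projections $\pi_1,\pi_2$ are joined by a sequence of idempotent maps in which consecutive maps are adjacent. Equivalently, $\mathrm{Rel}(\Gamma)^2$ dismantles to its diagonal ([MWZ, Theorem 3.4], following [BBDL]).

For $k\ge\max_e|S_e|$, a *level-$k$ Sherali–Adams solution* is a family of probability distributions $\lambda_S$ on $C^S$, for $S\subseteq V$ with $|S|\le k$, that is consistent under restriction. Its value is
$$\sum_e w_e\,\mathbb E_{h\sim\lambda_{S_e}}f_e(h(\mathbf x_e)),$$
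with $0\cdot\infty=0$. The minimum value $\mathrm{SA}_k(I)$ is at most $\mathrm{OPT}(I)$. For fixed $k$ it is computable in polynomial time by linear programming.

A random vertex set $X$ is *$\delta$-thin* if $\Pr[v\in X]\le\delta$ for every vertex $v$. A graph class $\mathcal G$ is *fractionally treewidth-fragile*, or simply **fragile**, with *rate* $t$, if for every $\delta>0$ each $G\in\mathcal G$ has a $\delta$-thin random set $X$ that always satisfies $\mathrm{tw}(G-X)\le t(\delta)$.

A *$(\delta,t)$-certificate* is a list $X_1,\dots,X_N$ whose uniform distribution is $\delta$-thin, together with a tree decomposition of each $G-X_i$ of width at most $t$ and with $O(|V(G)|)$ nodes. The class is **efficiently fragile** if $(\delta,t(\delta))$-certificates can be computed in time $O_\delta(1)\cdot|V(G)|^{O(1)}$.

### 1.2 Previous results

The best previous general result is the following.

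> **Theorem** (Mezei, Wrochna and Živný [MWZ, Theorem 1.1]). For every diagonalisable language, minimisation has a PTAS on every class of Gaifman graphs that is efficiently Baker in the sense of Dvořák [D20].

For maximisation, [MWZ, Theorem 1.2], building on [RWZ], shows that Sherali–Adams approximates the optimum on every fragile class. The authors report that they could not find an analogue of that argument for minimisation.

The later metatheorems for fragile classes, by Dvořák and Lahiri [DL] and by Dvořák [D21], also cover only maximisation. Both papers pose minimisation as an open problem.

Some special cases are known. Weighted vertex cover reduces to weighted independent set by the Nemhauser–Trotter theorem; see [H]. Certain *unweighted* covering and hitting problems have a PTAS on classes with strongly sublinear separators [HQ, DLP+]. These are the hereditary classes whose $n$-vertex graphs have balanced separators of size $O(n^{1-\beta})$ for some $\beta>0$. On those classes, only a QPTAS is known even for weighted independent set; see [BC] for a recent account and extension.

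Dvořák [D16] conjectured that every class with strongly sublinear separators is fragile. The conjecture is still stated as open in [Mu, Conjecture 1.4].

### 1.3 New results

We need one more parameter. A *requirement* is either a condition $\mathbf x\in R$, with $R$ a relation of $\mathrm{Rel}(\Gamma)$, or a *pin* $v=c$. For $s\ge2$, call $\Gamma$ **$s$-local** if a finite set of requirements is satisfiable whenever every subset involving at most $s$ variables is satisfiable. Every diagonalisable language is $s$-local for some $s$ (Fact 5).

**Theorem 1.** *Let $\mathcal G$ be fragile with rate $t$, and let $\Gamma$ be diagonalisable. Choose $s$ and $M$ so that $\Gamma$ is $s$-local and $M(\Gamma)\le M$. There are constants $d,K$, depending only on $\mathcal G,s,M$, with the following property. For $\varepsilon>0$ put*
$$\delta=\varepsilon/K,\qquad k=d\,(t(\delta)+1).$$
*Then every instance $I$ over $\Gamma$ with Gaifman graph in $\mathcal G$ satisfies:*

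*(a) $\mathrm{SA}_k(I)\le\mathrm{OPT}(I)\le(1+\varepsilon)\,\mathrm{SA}_k(I)$. Thus the optimum value has a PTAS that needs no certificate.*

*(b) Given a $(\delta,t(\delta))$-certificate of length $N$, an assignment of cost at most $(1+\varepsilon)\mathrm{OPT}(I)$ can be found with $O_{\Gamma,\mathcal G}(N\,|C|^{O(k)}\|I\|)$ arithmetic operations. Thus there is an EPTAS on every efficiently fragile class.*

Section 4 verifies that efficiently fragile classes strictly include efficiently Baker classes. So part (b) alone applies to strictly more classes than [MWZ, Theorem 1.1].

**Corollary 2.** *Every diagonalisable language has a QPTAS on every class with strongly sublinear separators.*

Both hypotheses of Theorem 1 are necessary in the following sense.

**Theorem 3.**

*(a) If $\mathcal G$ is not fragile, there is $\gamma>0$ with the following property. For every $k\ge2$ there are a $2$-local diagonalisable language $\Gamma$ with $M(\Gamma)=2$ and an instance $I$ over $\Gamma$, with Gaifman graph in $\mathcal G$, such that $\mathrm{OPT}(I)>(1+\gamma)\mathrm{SA}_k(I)$.*

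*(b) Suppose $\Gamma$ contains all functions $C^2\to\{1,2\}$ and is not diagonalisable. Then, unless P = NP, there is an efficiently fragile class on which the optimum value has no PTAS.*

Adding the functions in (b) to a language does not affect diagonalisability, since they contribute only full and empty relations.

Dvořák's conjecture would have extended Theorem 1(a) to all classes with strongly sublinear separators. We show that the conjecture is false. By Theorem 3(a), that extension is false as well.

**Theorem 4.** *There is a subgraph-closed class that is not fragile, although its $n$-vertex graphs have balanced separators of size $O(\sqrt n\log^{31}n)$.*

## 2. Two known tools

**Fact 5.** *Every diagonalisable $\Gamma$ is $s$-local for some $s$. For fixed such $\Gamma$, a satisfiable set of requirements can be solved in linear time.*

*Proof.* Let $\mathbf R$ be $\mathrm{Rel}(\Gamma)$ with all singleton unary relations added. It is a core. Its square still dismantles to its diagonal, because off-diagonal elements lie in none of the new relations.

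Larose, Loten and Tardif [LLT] proved that a core has *finite duality* if and only if its square dismantles to its diagonal. So there is a finite set $\mathcal F$ of structures such that a structure maps homomorphically to $\mathbf R$ exactly when no member of $\mathcal F$ maps to it. Let $s\ge2$ bound the number of elements in each member of $\mathcal F$. An unsatisfiable set of requirements contains a homomorphic image of a member of $\mathcal F$. This image is unsatisfiable and involves at most $s$ variables.

Finite duality implies tree duality [NT]. Under tree duality, arc consistency followed by a fixed homomorphism from the power-set structure of $\mathbf R$ to $\mathbf R$ finds a solution [FV]. This takes linear time. ∎

For example, a Min-Sol structure of [MWZ] with arities at most $s$ is $s$-local: give each variable the largest value allowed by its unary requirements.

Given a linear order on $V(G)$, let $W(v)$ be the set of vertices $u$ such that some $v$–$u$ path with at most $s$ vertices has least vertex $u$. We call such a path a *witness*. Note that $v\in W(v)$.

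**Fact 6.** *Suppose $\mathcal G$ is fragile or has strongly sublinear separators. For each $s$ there is $d$ such that, for every $G\in\mathcal G$, an order with $|W(v)|\le d$ for all $v$ can be computed in linear time.*

Indeed, these classes have bounded expansion [D16, DN]. They therefore have bounded weak colouring numbers [Z], and suitable orders can be computed in linear time [D13]. The sets $W(v)$ and their witnesses are then found in linear time by a truncated breadth-first search from each vertex through larger vertices.

## 3. Proof of Theorem 1

Deleting a set $X$ of variables can destroy feasibility. We instead split each variable near $X$ into boundedly many copies, with a bound that **does not depend on $\mathrm{tw}(G-X)$**. This independence lets us choose $\delta$ afterwards.

Working with copies follows the idea of Dvořák's overlays [D18b]. Enlarging $X$ along witnesses is in the spirit of [DL, D21].

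Fix an instance $I$ with Gaifman graph $G$, an order as in Fact 6, and a set $X$ with $\mathrm{tw}(G-X)\le t$. For each $u\in W(v)$ fix a witness, independently of $X$. Let $P(v)$ be the union of the vertex sets of the witnesses chosen for $v$, so $|P(v)|\le ds$. Put
$$Y=\{v:P(v)\cap X\ne\emptyset\}\supseteq X.$$

**Lemma 7.** *The graph $G-Y$ has a tree decomposition with bags of size at most $d(t+1)$ such that, for each $v\notin Y$, some bag contains $W(v)\setminus Y$.*

*Proof.* Define $W_X(y)\subseteq W(y)$ in the same way as $W(y)$, but in $G-X$. In a width-$t$ decomposition of $G-X$, replace each bag $B$ by $\bigcup_{y\in B}W_X(y)$.

For fixed $u$, the set $\{y:u\in W_X(y)\}$ is connected in $G-X$, because it contains every vertex of every witness in $G-X$ ending at $u$. The old bags meeting this set therefore form a subtree. These are exactly the bags that now contain $u$, so we again have a tree decomposition.

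If $v\notin Y$, then $W_X(v)=W(v)$, and this set lies in a bag. Finally, delete $Y$ from all bags. ∎

### The split instance

For $A\subseteq V$ write $A_{\le u}=\{a\in A:a\le u\}$. A nonempty set $A$ is a *chain* if $A_{\le u}\subseteq W(u)$ for all $u\in A$. We use four immediate properties:

- A chain has at most $d$ elements.
- At most $2^{d-1}$ chains have a given maximum.
- Nonempty initial segments of chains are chains.
- Each $S_e$ is a chain, since it is a clique and $s\ge2$.

The instance $I_X$ has the variables in $V\setminus Y$, and a new variable $[A]$ for each chain $A$ that meets $Y$. Put $p(v)=v$ and $p([A])=\max A$. The elements of $p^{-1}(v)$ are the *copies* of $v$. If $W(v)\cap Y=\emptyset$, then $v$ is its own only copy.

For a chain $A$ and $u\in A$, define a copy of $u$ by
$$\sigma_A(u)=\begin{cases}u&\text{if }A_{\le u}\cap Y=\emptyset,\\ [A_{\le u}]&\text{otherwise.}\end{cases}$$
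It depends only on $A_{\le u}$.

For every constraint $e$ and every chain $A\supseteq S_e$ with $\max A=\max S_e$, the instance $I_X$ has a *copy of $e$*, with function $f_e$ and tuple $\sigma_A(\mathbf x_e)$. Copies of $e$ with the same tuple are counted once.

Call $e$ *clean* if $W(u)\cap Y=\emptyset$ for all $u\in S_e$, and *dirty* otherwise. A clean constraint has one copy, with tuple $\mathbf x_e$, and we give it weight $w_e$. A dirty constraint has at most $2^d$ copies, and we give each of them weight $Mw_e$.

**Lemma 8.** *The Gaifman graph of $I_X$ has a tree decomposition with bags of size at most $d(t+1)$.*

*Proof.* We arrange that $\sigma_A(A)$ lies in a bag for every chain $A$. Start with the decomposition of Lemma 7. It already handles chains disjoint from $Y$, since these lie in $W(\max A)\setminus Y$.

Process the other chains in order of increasing size. Put $A'=A\setminus\{\max A\}$. The set $\sigma_A(A')$ is either empty or equal to $\sigma_{A'}(A')$, so it lies in an existing bag. Attach to that bag a new leaf with bag
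$$\sigma_A(A)=\sigma_A(A')\cup\{[A]\}.$$
This bag has size at most $d$, and $[A]$ has not appeared before. Hence the result is a tree decomposition. ∎

**Lemma 9 (small sets lift).** *For every $S\subseteq V$ with $|S|\le s$, one can choose a copy $\sigma(v)$ of each $v\in S$ so that $\sigma(\mathbf x_e)$ is the tuple of a copy of $e$ whenever $S_e\subseteq S$.*

*Proof.* For $v\in S$, let $A(v)$ be the set of $u\in S$ such that some $v$–$u$ walk in $G[S]$ has least vertex $u$. Then $\max A(v)=v$. Shortening walks to paths gives $A(v)\subseteq W(v)$. We claim that
$$A(u)=A(v)_{\le u}\qquad\text{for all }u\in A(v).\tag{2}$$
There is a $v$–$u$ walk all of whose vertices are at least $u$. For $a\le u$, concatenation with this walk turns a $u$–$a$ walk with least vertex $a$ into a $v$–$a$ walk with least vertex $a$, and conversely. This proves (2).

By (2), each $A(v)$ is a chain. Set $\sigma(v)=\sigma_{A(v)}(v)$. Again by (2), $\sigma$ agrees with $\sigma_{A(v)}$ on $A(v)$. If $S_e\subseteq S$ and $v=\max S_e$, then $S_e\subseteq A(v)$, because $S_e$ is a clique. So $\sigma(\mathbf x_e)=\sigma_{A(v)}(\mathbf x_e)$ is the tuple of a copy of $e$. ∎

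**Lemma 10 (merging copies).** *Every finite-cost assignment $g$ of $I_X$ yields an assignment $h$ of $I$ of no greater cost. For fixed $\Gamma$, it can be found in linear time.*

*Proof.* Impose the following requirements on $V$:

- If $v$ has exactly one copy, pin $v$ to the value of that copy under $g$.
- If all copies of $e$ have cost zero under $g$, require $\mathbf x_e\in\mathrm{Zero}(f_e)$. Otherwise require $\mathbf x_e\in\mathrm{Feas}(f_e)$.

If $|S|\le s$ and $\sigma$ is given by Lemma 9, then $g\circ\sigma$ satisfies all requirements whose variables lie in $S$. By $s$-locality, some $h$ satisfies all the requirements. Fact 5 finds it.

A clean constraint has all its variables pinned, so it costs the same under $h$ as its copy does under $g$. Now let $e$ be dirty. If all its copies cost zero, so does $e$. Otherwise some copy costs at least $Mw_e$ times the least positive value of $f_e$. This is at least $w_e$ times the largest finite value of $f_e$, which bounds the cost of $e$ under $h$. Summing over $e$ proves the lemma. ∎

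### Completing the proof

Put $K=M2^dd^3s$, and let $\delta$ and $k$ be as in the theorem. If $\mathrm{SA}_k(I)=\infty$, there is nothing to prove. Otherwise let $\lambda$ be an optimal level-$k$ solution, and let $c_e$ be the contribution of $e$ to its value.

Fix $X$ with $\mathrm{tw}(G-X)\le t(\delta)$. Every bag $B$ in Lemma 8 satisfies $|p(B)|\le k$. Sampling $h\sim\lambda_{p(B)}$ and taking $h\circ p$ gives a distribution on $C^B$, and these distributions agree on intersections of bags.

Root the decomposition and sample each bag conditionally on its intersection with its parent. This gives a random assignment of $I_X$ with the prescribed distribution on every bag. Its expected cost, together with Lemma 10, gives
$$\mathrm{OPT}(I)\le\mathrm{OPT}(I_X)\le\sum_{e\text{ clean}}c_e+M2^d\sum_{e\text{ dirty}}c_e.\tag{3}$$

Now let $X$ be $\delta$-thin. Then $\Pr[v\in Y]\le ds\delta$ for every $v$. Since $\bigcup_{u\in S_e}W(u)$ has at most $d^2$ elements, each $e$ is dirty with probability at most $d^3s\delta$. Taking expectations in (3),
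$$\mathrm{OPT}(I)\le\mathbb E\,\mathrm{OPT}(I_X)\le(1+K\delta)\sum_ec_e=(1+\varepsilon)\mathrm{SA}_k(I).\tag{4}$$
This proves (a).

For (b), solve each $I_{X_i}$ exactly by dynamic programming on the decomposition of Lemma 8. Each of these instances has size $O(2^d\|I\|)$. By (4), the best solution found costs at most $(1+\varepsilon)\mathrm{OPT}(I)$. Apply Lemma 10 to it. The algorithm solves no linear program. ∎

*Proof of Corollary 2.* On a class with strongly sublinear separators, a $(\delta,t)$-certificate with $t=(\delta^{-1}\log n)^{O(1)}$ can be computed in polynomial time ([D18a]; see [DL, Theorem 1]). The only graph properties used above were Fact 6 and the certificate. So the same algorithm applies, and it runs in quasipolynomial time. ∎

## 4. Comparison with Baker classes

The Baker game [D20] has a parameter $r:\mathbb N\to\mathbb N$. In round $i=0,1,\dots$, Player I makes one of two moves.

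- Player I deletes the first remaining vertex, in an order chosen at the start.
- Player I chooses a *layering*, that is, a map to $\mathbb Z$ that changes by at most one along each edge. Player II then keeps at most $r(i)$ consecutive layers.

A class is *Baker* if, for every $r$, Player I can empty each of its graphs in a bounded number of rounds. It is *efficiently Baker* if the strategy is computable in polynomial time, with exponent independent of $r$.

The strict inclusion of Baker classes among fragile classes is reported in [MWZ] as a personal communication of Dvořák. For completeness we prove the efficient version.

**Proposition 11.** *Every efficiently Baker class is efficiently fragile. Some efficiently fragile class is not Baker.*

*Proof.* Let $a=\lceil1/\delta\rceil$ and $r(i)=a2^{i+1}$. Suppose Player I wins within $T$ rounds. Choose independent uniform residues $z_i$ modulo $r(i)$ for $i<T$, and follow the strategy as follows.

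When the strategy deletes a vertex, set that vertex aside without putting it in $X$. When it chooses a layering in round $i$, put the layers congruent to $z_i$ into $X$. Then continue separately in each maximal run of consecutive nonempty remaining layers.

The set $X$ is $\delta$-thin because $\sum_i1/r(i)\le\delta$. By induction on the number of rounds left, $G-X$ has treedepth at most $T$. There are boundedly many choices of the residues, so listing them gives a certificate.

For the second claim, fix $N$ and let $Q_N$ be a single vertex. For $i=N-1,\dots,1$, form $Q_i$ from two disjoint copies of $Q_{i+1}$ and a new vertex $u_i$. Join $u_i$ to each vertex of both copies by a separate new path of length $i$. Consider the class of all resulting graphs $Q_1$.

The graph $Q_i$ has diameter at most $2i$, and deleting one vertex leaves a copy of $Q_{i+1}$. With $r(i)=2i+3$, Player II can therefore retain a copy of $Q_{i+1}$ at the start of each round $i<N$. So the class is not Baker.

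To see that it is fragile, choose $j\in\{1,\dots,a\}$ uniformly. Delete the $j$th internal vertex of every path added at a stage $i>a$. This set is $\delta$-thin. What remains of the stages $i>a$ is a forest. Each other stage adds pendant paths and one further vertex, so the remaining treewidth is at most $a+1$.

The construction can be recovered recursively in polynomial time, since $u_i$ is the only vertex of $Q_i$ whose deletion leaves no component with more than half the vertices. ∎

## 5. Proof of Theorem 3

### (a) Fragility is necessary

We place one unsatisfiable parity system on every connected induced subgraph of large treewidth, all at once. For a single subgraph this is the classical Tseitin construction; compare [ABD].

Since $\mathcal G$ is not fragile, there is $\gamma>0$ such that, for every $k$, some $G\in\mathcal G$ has no $\gamma$-thin distribution on the sets $X$ with $\mathrm{tw}(G-X)<k$. By linear programming duality, there is a rational probability vector $w$ on $V(G)$ such that
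$$\mathrm{tw}(G-X)<k\quad\Longrightarrow\quad w(X)>\gamma.\tag{5}$$

Let $\mathcal H$ be the set of connected induced subgraphs of $G$ with treewidth at least $k$. Choose a root $r_H$ in each $H\in\mathcal H$.

A *label of $v$* assigns a bit to every pair $(H,e)$ with $v\in V(H)$ and $e$ an edge of $H$ at $v$. For each such $H$, we require that these bits have odd sum exactly when $v=r_H$. Let $C$ be the disjoint union of the label sets of all vertices, together with a new element $\top$.

The instance has variable set $V(G)$ and two kinds of constraints:

- Each $v$ with $w(v)>0$ has a unary constraint of weight $w(v)$. Its function is $1$ on the labels of $v$ and $2$ elsewhere.
- Each edge $uv$ has a binary constraint. Its value is $\infty$ on a label of $u$ and a label of $v$ that disagree on some bit $(H,uv)$. Its value is $0$ on all other pairs.

Let $\Gamma$ consist of these functions. The Gaifman graph is $G$, and $M(\Gamma)=2$.

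The unary relations of $\mathrm{Rel}(\Gamma)$ are full or empty, and its binary relations contain every pair involving $\top$. Assigning $\top$ to all unpinned variables shows that $\Gamma$ is $2$-local. The map that sends $(c,c)$ to $c$ and all other pairs to $\top$ is adjacent to both projections, so $\Gamma$ is diagonalisable.

*The optimum.* Given a finite-cost assignment, let $X$ be the set of vertices that do not receive one of their own labels. Then $X$ meets every $H\in\mathcal H$. Otherwise the parity conditions of $H$ would have odd total while counting each edge bit twice. So $\mathrm{tw}(G-X)<k$, and by (5) the cost $1+w(X)$ exceeds $1+\gamma$.

*The relaxation.* By Seymour and Thomas [ST], every $H$ of treewidth at least $k$ has a *haven*. This assigns to each $S\subseteq V(H)$ with $|S|\le k$ a component $\beta_H(S)$ of $H-S$, so that $S\subseteq S'$ implies $\beta_H(S')\subseteq\beta_H(S)$.

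For $z\in V(H)$, let $\mu_{H,z}$ be the uniform distribution on the edge sets of $H$ whose set of odd-degree vertices is $\{r_H\}\triangle\{z\}$. Such edge sets exist because $H$ is connected. If $z,z'$ lie in the same component of $H-S$, then $\mu_{H,z}$ and $\mu_{H,z'}$ induce the same distribution on the edges incident with $S$. To see this, take the symmetric difference with a fixed $z$–$z'$ path in $H-S$.

For $S\subseteq V(G)$ with $|S|\le k$, define $\lambda_S$ as follows. Independently for each $H$, sample from $\mu_{H,z}$ with $z\in\beta_H(S\cap V(H))$, and read off the bits at the vertices of $S$. Since $z\notin S$, these bits form labels.

The preceding observation shows that the distributions $\lambda_S$ are consistent. The labels agree across edges, so the solution has value $1$. Hence $\mathrm{SA}_k(I)=1$. ∎

*Remark.* Replace the unary values $1,2$ by rewards $1,0$, and replace $\infty$ by $-\infty$. This gives a Max-Sol instance of [MWZ] with optimum below $1-\gamma$ and relaxation value $1$. Combined with [MWZ, Theorem 1.2], it shows that Sherali–Adams is an approximation scheme for $\text{Max-Sol}_{\mathcal G}$ exactly when $\mathcal G$ is fragile. This proves, for that hierarchy, the conjecture stated after their theorem.

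### (b) Diagonalisability is necessary

It is NP-hard to approximate the value of Max-Cut on cubic graphs within some fixed factor [BK]. Let $F$ be a cubic graph with $n$ vertices and $m$ edges, and let $U$ be the least number of edges left uncut by a bipartition. Put $q=|C|$. Since $\Gamma$ is not diagonalisable, $q\ge2$.

We use long sequences of adjacent maps as wires, following the pinch construction of [LLT]. Create a variable $z_c$ for each $c\in C$. A *block* is a family of variables $(B_y)_{y\in C^2}$ in which $B_{(c,c)}=z_c$ and all other variables are private. An assignment turns each block into a map $C^2\to C$.

Create a block $B^v$ for each vertex $v$ of $F$. Orient each edge $e=uv$ arbitrarily and create blocks $B^{e,1},\dots,B^{e,n}$. Put $B^{e,0}=B^u$ and $B^e=B^{e,n}$.

For $1\le i\le n$, impose the requirements (1) that make $B^{e,i-1}$ and $B^{e,i}$ adjacent. Implement a requirement $\mathrm{Feas}(f)$ by the function $f$ with a small weight $\eta$. Implement $\mathrm{Zero}(f)$ by $f$ with a weight so large that a violation costs at least $m$.

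To *prefer* a condition on at most two variables with weight $w$ means to add a constraint that costs $w$ if the condition holds and $2w$ otherwise. The language allows this by assumption. Fix an off-diagonal $y_0\in C^2$, and add these preferences:

1. With weight $m$, prefer $z_c=c$ for each $c$.
2. With weight $3$, prefer
$$(B_y,B_{y'})\in\{(\pi_1(y),\pi_1(y')),\,(\pi_2(y),\pi_2(y'))\}$$
for every block $B$ of the form $B^v$ or $B^e$ and all $y,y'\in C^2$. A block meets all these preferences exactly when it is a projection.
3. With weight $1$, prefer $B^e_{y_0}\ne B^v_{y_0}$ for each edge $e=uv$.

Their total weight is $L=O_\Gamma(m)$.

The blocks correspond to the vertices of the graph $F'$ obtained by subdividing every edge of $F$ exactly $n$ times. Add the constant function $1$, with weight $\eta$, on every pair of variables in the same block or in neighbouring blocks. Choose $\eta$ so that the constraints of weight $\eta$ contribute at most $1$ to any finite cost. We claim that
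$$L+U\le\mathrm{OPT}\le L+U+1.\tag{6}$$

For the upper bound, assign $\pi_1$ or $\pi_2$ to each $B^v$ according to an optimal cut, and copy $B^u$ along each wire starting at $u$.

For the lower bound, take a finite-cost assignment. If it violates a Zero requirement or a preference of type 1, it costs at least $L+m\ge L+U$. Otherwise every wire is a sequence of adjacent idempotent maps. Partition $V(F)$ according to whether $B^v=\pi_1$, and consider an uncut edge $e=uv$.

If $B^u,B^v,B^e$ are all projections, then $B^e=B^u$, because $\Gamma$ is not diagonalisable. Hence $B^e=B^v$, and the type 3 preference of $e$ is violated. Otherwise, charge $e$ to one of these blocks that is not a projection. Such a block costs at least $3$ extra and is charged at most three times. This proves (6).

By (6), a PTAS would estimate $U$ within $O(\varepsilon m)+1$. Since the maximum cut has size $m-U\ge m/2$, this would imply P = NP.

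It remains to check the graph class. The Gaifman graph arises from $F'$ by replacing each vertex by a clique of size $q^2-q$, completely joining neighbouring cliques, and adding $q$ universal vertices. This structure can be recovered from the universal vertices and the twin classes.

Let $a=\lceil1/\delta\rceil$. If $n<a$, the graph has bounded size. Otherwise, choose $j\in\{1,\dots,a\}$ uniformly and delete the $j$th clique on every subdivided edge. What remains of $F'$ is a forest, so the remaining graph has treewidth less than $2q^2$. Hence the class is efficiently fragile. ∎

## 6. Proof of Theorem 4

We define an operation on hypergraphs with two properties. It doubles the diameter needed to form a large clique minor. It also preserves, up to a small loss, the minors that survive deleting a given fraction of the incidences. We then iterate it with summable losses, starting from a clique. Recursive tree-shaped constructions were used for lower bounds on fragility rates in [DS].

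### The operation

Let $H=(V,E)$ be a $q$-uniform hypergraph, with repeated hyperedges allowed. Let $G(H)$ be the graph on $V$ in which each hyperedge forms a clique.

An *incidence* is a pair $(e,v)$ with $v\in e$. A set $J$ of incidences has *density* $|J|/(q|E|)$. Let $B(J)$ be the bipartite graph on $E\cup V$ with edge set $J$.

Define a $k$-uniform hypergraph $T_k(H)$ as follows. Its vertices are the pairs $(\alpha,v)$, where $v\in V$ and $\alpha$ is a sequence of between $0$ and $k-1$ hyperedges of $H$. A *branch* is a sequence $\beta=(e_1,\dots,e_k)\in E^k$. For a branch put
$$\Omega_i(\beta)=\{(e_1,\dots,e_{i-1})\}\times e_i\qquad(1\le i\le k).$$
For every branch $\beta$ and every $x\in\Omega_1(\beta)\times\dots\times\Omega_k(\beta)$, create a hyperedge $\{x_1,\dots,x_k\}$. Hyperedges from different branches are regarded as distinct.

### Shallow minors

Let $\omega_r(G)$ be the largest number of pairwise disjoint, pairwise adjacent vertex sets in $G$, each inducing a connected subgraph of diameter at most $r$. This parameter does not increase on passing to subgraphs.

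**Lemma 12.** *For $G'=G(T_k(H))$ we have $\omega_0(G')\le k$ and*
$$\omega_r(G')\le kq+\omega_{\lfloor r/2\rfloor}(G(H)).$$

*Proof.* For $\alpha=(e_1,\dots,e_j)$ put
$$V_\alpha=\{\alpha\}\times V,\qquad Z_\alpha=\bigcup_{i\le j}\{(e_1,\dots,e_{i-1})\}\times e_i.$$
Let $D_\alpha$ be the union of the sets $V_{\alpha'}$ over all $\alpha'$ with prefix $\alpha$, including $\alpha$ itself.

Every edge of $G'$ joins $V_\alpha$ to $Z_\alpha$ for some $\alpha$. This has three consequences:

- Adjacent vertices have sequences of different lengths. So each $V_\alpha$ is independent, and $\omega_0(G')\le k$.
- All neighbours of $D_\alpha$ outside $D_\alpha$ lie in $Z_\alpha$.
- The bags $V_\alpha\cup Z_\alpha$ form a tree decomposition over the tree of sequences.

Take a family of sets attaining $\omega_r(G')$. By the Helly property of subtrees, some bag $V_\alpha\cup Z_\alpha$ meets all of them. Discard the at most $kq$ sets that meet $Z_\alpha$. Every remaining set meets $V_\alpha$ and lies in $D_\alpha$.

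Consider a path in $D_\alpha$ with distinct ends in $V_\alpha$ and no interior vertex in $V_\alpha$. It has length at least two, and its interior lies in a single set $D_{\alpha e}$. Both ends therefore lie in $\{\alpha\}\times e$. Identifying $V_\alpha$ with $V$, the ends are adjacent in $G(H)$.

Now intersect the remaining sets with $V_\alpha$. Splitting paths at their visits to $V_\alpha$ shows that each intersection induces a connected subgraph of $G(H)$ of diameter at most $\lfloor r/2\rfloor$.

Any two of these intersections are adjacent in $G(H)$. Indeed, a shortest path between them within the union of the two original sets has no interior vertex in $V_\alpha$. Hence at most $\omega_{\lfloor r/2\rfloor}(G(H))$ sets remain. ∎

### Minors that survive deletion

**Lemma 13.** *Let $k=ab$ with $a,b$ positive integers, let $\eta>0$, and put*
$$\theta=\frac1a+\eta+kq\exp(-2\eta^2b).$$
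*If $J'$ is a set of incidences of $T_k(H)$ of density $\rho$, then $H$ has a set $J$ of incidences of density at least $\rho-\theta$ such that $B(J)$ is a minor of $B(J')$.*

*Proof.* Fix a branch $\beta$ and write $\Omega_i=\Omega_i(\beta)$. For $1\le j\le k$, let $B_j$ be the subgraph of $B(J')$ induced by the hyperedges of $\beta$ and the vertices of $\bigcup_{i>j}\Omega_i$. For a subgraph $Q$, let $N_i(Q)$ be the set of its neighbours in $\Omega_i$, taken in $B(J')$. Put
$$c_j(\beta)=\max\{|N_j(Q)|/q:\ Q\text{ a component of }B_j\}.$$

Choose a hyperedge $x$ of $\beta$ uniformly, so that its coordinates $x_i\in\Omega_i$ are independent and uniform. Call an index $i$ *kept* if $(x,x_i)\in J'$. Let $\rho(\beta)$ be the expected fraction of kept indices. We claim that
$$\rho(\beta)\le\frac1k\sum_{j=1}^kc_j(\beta)+\theta.\tag{7}$$

Split $\{1,\dots,k\}$ into $a$ intervals of length $b$. Fix an interval $L$ with last element $j$. Let $\mathcal Q_L$ be the set of components of $B_j$ that meet $\bigcup_{i>j}\Omega_i$, so $|\mathcal Q_L|\le kq$. Define
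$$R_L(x)=\max_{Q\in\mathcal Q_L}\bigl|\{i\in L:x_i\in N_i(Q)\}\bigr|,$$
with value $0$ if $\mathcal Q_L$ is empty.

For $i\in L$ we have $B_j\subseteq B_i$. So each $Q\in\mathcal Q_L$ lies in a component of $B_i$, which gives
$$\Pr[x_i\in N_i(Q)]\le c_i(\beta).$$
For fixed $Q$, these events are independent over $i\in L$. By Hoeffding's inequality and a union bound over $Q$, the probability that $R_L$ exceeds $\sum_{i\in L}c_i(\beta)+\eta b$ is at most $kq\exp(-2\eta^2b)$. Since $R_L\le b$,
$$\mathbb E R_L\le\sum_{i\in L}c_i(\beta)+\eta b+bkq\exp(-2\eta^2b).\tag{8}$$

If $x$ has a kept index after $L$, then $x$ lies in some $Q\in\mathcal Q_L$. Every kept $i\in L$ then has $x_i\in N_i(Q)$, so $L$ contains at most $R_L(x)$ kept indices. The only other interval that can contain kept indices is the one containing the last kept index. Thus $x$ has at most $b+\sum_LR_L(x)$ kept indices. Taking expectations, applying (8) and dividing by $k$ proves (7).

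All branches have equally many hyperedges, so the average of $\rho(\beta)$ is $\rho$. By (7), we can fix $j$ and all $e_i$ with $i\ne j$ so that the average of $c_j(\beta)$ over $e_j\in E$ is at least $\rho-\theta$.

Put $\alpha=(e_1,\dots,e_{j-1})$. For each $e\in E$, take the branch with $e_j=e$ and a component $Q_e$ attaining $c_j$ in that branch.

The subgraphs $Q_e$ are pairwise disjoint and avoid $V_\alpha$. Indeed, their hyperedges belong to different branches, and the other vertices of $Q_e$ have sequences with prefix $\alpha e$. Contracting each $Q_e$ to a single vertex yields $B(J)$ as a minor, where
$$J=\{(e,v):(\alpha,v)\in N_j(Q_e)\}.$$
The density of $J$ is the chosen average of $c_j$. ∎

### The class

Fix $N>100$. Let $H_N$ be the complete graph $K_N$, viewed as a $2$-uniform hypergraph. Define
$$H_i=T_{i^7}(H_{i+1})\qquad(i=N-1,\dots,100),$$
and put $G_N=G(H_{100})$. Let $\mathcal G$ consist of all subgraphs of all the graphs $G_N$.

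*Separators.* Given $r$, put $\ell=\lceil\log_2(r+1)\rceil$. Apply Lemma 12 repeatedly. Stop after $\ell$ steps, when the diameter parameter is zero, or on reaching $K_N$, in which case $N\le100+\ell$. In both cases,
$$\omega_r(G_N)\le(\ell+1)(101+\ell)^{14}=O(\log^{15}(r+2)).\tag{9}$$
This bound is uniform in $N$, and it holds for every graph in $\mathcal G$.

Plotkin, Rao and Smith [PRS] proved the following. For positive integers $h,l$, an $n$-vertex graph has either a $K_h$ minor with branch sets of diameter $O(l\log n)$, or a balanced separator of size $O(n/l+lh^2\log n)$.

Take $l=\lceil\sqrt n\rceil$. By (9), some $h=O(\log^{15}n)$ excludes the first outcome. So graphs in $\mathcal G$ have balanced separators of size $O(\sqrt n\log^{31}n)$.

*Failure of fragility.* Take any $\frac15$-thin distribution on vertex sets of $G_N$. By averaging, its support contains a set $X$ that carries at most a fifth of the incidences of $H_{100}$. Let $J_{100}$ be the set of remaining incidences. Its density is at least $\frac45$.

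Each set $e\setminus X$ is a clique of $G_N-X$, so it lies in a bag of any tree decomposition of that graph. Attaching one leaf bag for each hyperedge gives
$$\mathrm{tw}\,B(J_{100})\le\mathrm{tw}(G_N-X)+1.$$

For $i=100,\dots,N-1$, apply Lemma 13 with $a=i^2$, $b=i^5$ and $\eta=i^{-2}$. Since $q\le(i+1)^7$, the loss at step $i$ is at most
$$\frac2{i^2}+(i+1)^{14}\exp(-2i)\le\frac3{i^2}.$$
The total loss is at most $3/99<1/20$. We obtain a set $J_N$ of incidences of $K_N$, of density at least $\frac34$, such that $B(J_N)$ is a minor of $B(J_{100})$.

At least half of the edges of $K_N$ have both incidences in $J_N$. So $B(J_N)$ has a simple minor with $N$ vertices and at least $N(N-1)/4$ edges. An $N$-vertex graph of treewidth $t$ has at most $tN$ edges, and treewidth is minor-monotone. Therefore
$$\mathrm{tw}(G_N-X)\ge\frac{N-1}4-1.$$
Since $N$ is arbitrary, no bound $t(1/5)$ exists, and $\mathcal G$ is not fragile. ∎

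## 7. What remains open

Without a certificate, Theorem 1 approximates the optimum value but does not construct an assignment. We do not know whether every fragile class is efficiently fragile.

Theorem 3(a) is an unconditional lower bound for Sherali–Adams, and its languages vary with $k$. It is not a hardness result for arbitrary algorithms. In particular, it remains open whether Corollary 2 can be improved to a PTAS for each fixed diagonalisable language.
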